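\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tE}{{}^2\!E_6}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Split and twisted groups of type $E_6$ as Galois groups over $\Q$}
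\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$ be a prime, and let $E_6(p)$ and $\tE(p)$ be the split and the twisted finite simple group of type $E_6$ over $\F_p$. We construct rigid triples in the extension of $E_6$ by its graph automorphism whose third class can be chosen almost freely, and we deduce the following statements:
\begin{enumerate}
\item[(i)] If one of $2,3,5,7,11,19$ is a quadratic non-residue modulo $p$, then both $E_6(p)$ and $\tE(p)$ are Galois groups of regular extensions of $\Q(t)$.
\item[(ii)] Each of the two groups is such a Galois group for a set of primes of density $127/128$. The density known before was $1/3$.
\item[(iii)] The same holds for the simply connected versions of these groups.
\end{enumerate}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Call a finite group \emph{regular over $\Q$} if it is the Galois group of an extension of $\Q(t)$ in which $\Q$ is algebraically closed. By Hilbert's irreducibility theorem, such a group is the Galois group of infinitely many linearly disjoint extensions of $\Q$. Every finite group is expected to be regular over $\Q$, but this is open even for the simple groups of Lie type over a prime field $\F_p$. Among the exceptional types, it is known at all good primes for $G_2(p)$ (Feit--Fong \cite{FF}, Thompson \cite{Th}), for $E_8(p)$ (Yun \cite{Yun} for large $p$, Guralnick--Malle \cite{GM}), and for $F_4(p)$ (Guralnick--L\"ubeck--Yu \cite{GLY}). Guralnick and Malle point out that their approach fails in type $E_6$ \cite[\S1]{GM}. In that type, Malle \cite{Ma}, \cite[II.8]{MM} realized $E_6(p)$ when $p$ has order $9$ modulo $19$ and $\tE(p)$ when $p$ has order $18$ modulo $19$ ($p\geq5$). Each of these sets of primes has density $1/3$. More recently, Boxer et al.\ \cite[\S6]{BCE} obtained the group $E_6(p).2$ over $\Q$ for a further set of primes of positive density, and Kr\"amer, Litt and Maculan \cite{KLM} constructed $E_6$-local systems from cubic threefolds.

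This paper realizes both simple groups for most primes. The realizations are indexed by certain torsion elements of the complex group. Let $G_\C$ be the simply connected complex group of type $E_6$, with maximal torus $T_\C$ and Weyl group $W$, and let $\chi$ be the character of one of its two irreducible representations of dimension $27$.

\begin{definition}\label{adm} An element $s\in T_\C$ of finite order $m$ is said to be \emph{admissible} if it satisfies the following conditions:
\begin{enumerate}
\item[(i)] $\alpha(s)\neq-1$ for every root $\alpha$,
\item[(ii)] $s^a$ is $W$-conjugate to $s$ or to $s^{-1}$ for every integer $a$ prime to $m$,
\item[(iii)] $\chi(s)^3\notin\R$.
\end{enumerate}
\end{definition}

By (ii) and (iii), $K_s:=\Q(\chi(s))$ is an imaginary quadratic subfield of the $m$th cyclotomic field. For a prime $p\nmid m$, the element $s^p$ is conjugate to $s$ if $p$ splits in $K_s$, and to $s^{-1}$ if $p$ is inert.

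Let $G$ be the simply connected group of type $E_6$ over $k:=\bar\F_p$, with a pinning defined over $\F_p$. Denote the pinned graph automorphism by $\sigma$ and the split Frobenius map by $F_0$. The quotient of $G^F$ by its center is $E_6(p)$ for $F=F_0$ and $\tE(p)$ for $F=\sigma F_0$. A triple $(\mathcal C_1,\mathcal C_2,\mathcal C_3)$ of conjugacy classes of a finite group $\Omega$ is \emph{rationally rigid} if the solutions of $g_1g_2g_3=1$ with $g_i\in\mathcal C_i$ form one conjugacy class of generating triples, and $\mathcal C_i^a=\mathcal C_i$ for all $a$ prime to $|\Omega|$. Our results are the following.

\begin{thmA}[Main theorem] Let $s$ be admissible of order $m$, and let $p\geq5$ be a prime not dividing $m$. Put $F=F_0$ if $p$ splits in $K_s$ and $F=\sigma F_0$ if $p$ is inert in $K_s$.
\begin{enumerate}
\item[(i)] The group $G^F\rtimes\langle\sigma\rangle$ has trivial center and a rationally rigid triple of classes, exactly one of which lies in $G^F$.
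\item[(ii)] The group $G^F$ and its simple quotient are regular over $\Q$.
\end{enumerate}
\end{thmA}

\begin{corB} Let $p\geq5$ be a prime.
\begin{enumerate}
\item[(i)] If one of $2,3,5,7,11,19$ is a quadratic non-residue modulo $p$, then both $E_6(p)$ and $\tE(p)$ are regular over $\Q$.
\item[(ii)] For the other primes, $E_6(p)$ is regular over $\Q$ if $p\equiv1\pmod4$, and $\tE(p)$ is regular over $\Q$ if $p\equiv3\pmod4$.
\end{enumerate}
Hence each of the two groups is regular over $\Q$ for a set of primes of density $127/128$. The same statements hold for the simply connected groups $G^F$.
\end{corB}

\begin{remark} The hypothesis of (i) has the same shape as the one in Shih's theorem on $\mathrm{PSL}_2(\F_p)$ \cite{Sh}. It holds for a set of primes of density $63/64$, which contains all primes with $5\leq p<1319$.
\end{remark}

\begin{remark} We do not settle the problem for all primes. The primes $2$ and $3$ are not treated, and for each of the two families a set of density $1/128$ is left. Theorem A cannot give density one: condition (ii) of Definition \ref{adm} implies $\varphi(m)\leq2|W|$, so only finitely many fields $K_s$ exist.
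\end{remark}

The use of the graph automorphism, and of an element of order $19$, goes back to Malle \cite{Ma}. The triples in \cite{Yun,GM,GLY} consist of an involution, a second class of the same dimension, and the regular unipotent class; in \cite{GM,GLY} their rigidity is proved by estimating sums of Deligne--Lusztig characters. We take two classes $C_1,C_2$ of this kind in the coset $G\sigma$ and treat all third classes at once. In \S2 we show that the map sending $(x,y)\in C_1\times\bar C_2$ to the class of the semisimple part of $xy$ is the quotient by $G$ in the sense of invariant theory. This gives the existence and the uniqueness of the triples, with no computation of structure constants. In \S3 we determine the group they generate. We attach to it a connected algebraic group, following Nori \cite{No}, prove that this group is $G$, and descend to $G^F$ by an argument with root elements which is valid for every $p\geq5$. The proofs of Theorem A and Corollary B are completed in \S3.4. The symbols below keep their meaning throughout.

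\medskip
\begin{tabular}{ll}
$p$, $k$ & a prime $\geq5$, the field $\bar\F_p$\\
$\hat G$, $Z$ & the group $G\rtimes\langle\sigma\rangle$, the center of $G$\\
$T$, $B=TU$, $B^-=TU^-$ & the torus and Borel subgroups of the pinning\\
$\Lambda$, $\Lambda^+$, $\omega_i$ & weights, dominant weights, fundamental weights\\
$\gamma$, $x_\alpha$, $e_\alpha$ & the highest root, root subgroups, a Chevalley basis\\
$\g$, $V$ & the Lie algebra of $G$, the $27$-dimensional module\\
$\fa^g$ & the vectors of a module $\fa$ fixed by $g$\\
$C_1$, $C_2$ & two $G$-classes in $G\sigma$ (Definition \ref{classes})\\
$\Gamma$, $z$ & the group $\langle x,y\rangle$ and the product $xy$ of a pair $(x,y)$
\end{tabular}

\section{The variety of pairs $X_s$}

We recall some standard facts before stating the main result of this section. The simple roots are numbered as in Bourbaki. The group $Z$ has order $3$, is inverted by every element of $G\sigma$, and is the kernel of the action of $\hat G$ on $\g$. Since $p\geq5$, the $G$-module $\g$ is irreducible and its Killing form is non-degenerate. We rescale this form so that $(e_\alpha,e_{-\alpha})=1$.

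A \emph{root vector} is a $G$-conjugate of $e_\gamma$. A root vector $e$ satisfies
\begin{equation}\label{extremal}
(\ad e)^2v=-2(e,v)\,e\qquad(v\in\g).
\end{equation}
It determines a one-parameter subgroup $t\mapsto\exp(te)$ of $G$, which acts on $\g$ by $1+t\ad e+\frac12t^2(\ad e)^2$.

On $\Lambda$ we have $\sigma=-w_0$, where $w_0$ is the longest element of $W$. The $24$ roots fixed by $\sigma$ form a subsystem of type $D_4$ containing $\gamma$, and every other root is orthogonal to its image. The element $w_0$ is the product of the reflections in four orthogonal roots, one of which is $\gamma$. The roots orthogonal to one, two, three, four mutually orthogonal roots form systems of type $A_5,A_3,A_1,\emptyset$. Hence $W$ is transitive on the $r$-tuples of mutually orthogonal roots for each $r\leq4$.

By \cite[Table 4.3.1]{GLS}, an involution of $G$ has centralizer of type $A_5A_1$ or $D_5T_1$, and the coset $G\sigma$ contains two $G$-classes of involutions. They are represented by $\sigma$ and $\sigma\gamma^\vee(-1)$, whose centralizers have type $F_4$ and $C_4$ and dimension $52$ and $36$. Both classes are closed, because $\dim\g^x$ is locally constant on the closed set of involutions $x\in G\sigma$. The long root subgroups of $G^\sigma$ relative to $T^\sigma$ are the $x_\alpha$ with $\sigma\alpha=\alpha$. Fix an involution $\theta\in G\sigma$ which inverts $T$ (a Chevalley involution). It has $\dim\g^\theta=36$, so it is conjugate to $\sigma\gamma^\vee(-1)$.

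\begin{definition}\label{classes} Let $C_1$ be the $G$-class of $\theta$ and $C_2$ the $G$-class of $\sigma x_\gamma(1)$. Put $X:=C_1\times\bar C_2$, where $\bar C_2$ is the Zariski closure of $C_2$. For $s\in T$, define $X_s$ to be the closed set of pairs $(x,y)\in X$ such that the semisimple part of $xy$ is $G$-conjugate to $s$.
\end{definition}

The cocharacter $\gamma^\vee$ grades $\f:=\g^\sigma$ as $\f_{-2}\oplus\cdots\oplus\f_2$, with pieces of dimension $1,14,22,14,1$. The piece $\f_0$ is a Levi subalgebra of type $C_3$. For $y=\sigma x_\gamma(1)$ we have
\begin{equation}\label{fixedy}
\g^y=\ker(\ad e_\gamma|\f)=[\f_0,\f_0]\oplus\f_1\oplus\f_2,
\end{equation}
and this space of dimension $36$ is the Lie algebra of the centralizer of $y$. Thus
\[
\dim C_1=\dim C_2=42=\dim B.
\]

\begin{theorem}\label{pairs} Let $s\in T$ satisfy $\alpha(s)\neq-1$ for every root $\alpha$. Then $X_s$ is a single $G$-orbit, and it is contained in $C_1\times C_2$. If $(x,y)\in X_s$, $z=xy$ and $\Gamma=\langle x,y\rangle$, then
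\begin{enumerate}
\item[(i)] $\Gamma$ normalizes no proper parabolic subgroup of $G$,
\item[(ii)] $\dim\fa^x=\dim\fa^y$ for every $\Gamma$-submodule $\fa\subset\g$,
\item[(iii)] $2\dim\fa^y+\dim\fa^z\leq\dim\fa$ for every self-dual $\Gamma$-submodule $\fa\subset\g$.
\end{enumerate}
\end{theorem}

We compute the invariants of $X$ in \S2.1--2.2 and prove the theorem in \S2.3.

\subsection{The big cell}

A general relation between Bruhat cells and dense $B$-orbits in twisted conjugacy classes was established by Lu \cite{Lu} and Carnovale \cite{Ca}. We give a direct proof of the case that we need.

\begin{lemma}\label{bigcell} There exists $y_0\in C_2$ such that $\theta y_0\in B^-B$.
\end{lemma}

\begin{proof} Let $v_i$ be a highest weight vector of the simple module $L(\omega_i)$, and let $\Delta_i(g)$ be the coefficient of $v_i$ in the weight decomposition of $gv_i$. The big cell $B^-B$ is the set where no $\Delta_i$ vanishes. Since $C_2$ is irreducible, it is enough to find, for each $i$ separately, some $y\in C_2$ with $\Delta_i(\theta y)\neq0$.

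The element $-\sigma s_\gamma=w_0s_\gamma$ of $W$ is a product of reflections in three orthogonal roots. It is therefore conjugate to both of the products of simple reflections $s_1s_4s_6$ and $s_2s_3s_5$, and one of these fixes $\omega_i$. Hence there is $w\in W$ such that $\mu:=w\omega_i$ satisfies $\sigma s_\gamma\mu=-\mu$. Choose $\delta=\pm\gamma$ with $\langle\mu,\delta^\vee\rangle\leq0$, and put
\[
y:=\dot w^{-1}\sigma x_\delta(1)\dot w\in C_2.
\]
The extremal vector $\dot wv_i$ is a lowest weight vector for the $\SL_2$ attached to $\delta$, so $x_\delta(1)\dot wv_i$ has a non-zero component of weight $s_\gamma\mu$. The element $\theta\dot w^{-1}\sigma$ of $N_G(T)$ acts on $\Lambda$ by $-w^{-1}\sigma$, which carries $s_\gamma\mu$ to $\omega_i$. Thus $\Delta_i(\theta y)\neq0$.
\end{proof}

\begin{lemma}\label{spherical} The $B$-orbit of $\theta$ is dense in $C_1$, and every Borel subgroup of $G$ has a dense orbit in $C_2$.
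\end{lemma}

\begin{proof} We have $y_0\in\theta B^-B=B\theta B$, so $y_0$ is $B$-conjugate to an element $\theta b$ with $b\in B$. Since $\dim C_i=\dim B$ and all Borel subgroups are conjugate, it suffices to show that any element $\theta b$ has finite centralizer in $B$. If $c\in B$ commutes with $\theta b$, then $c=\theta(bcb^{-1})\theta$ lies in $B\cap B^-=T$. Then $bcb^{-1}=\theta c\theta=c^{-1}$, and reduction modulo $U$ gives $c^2=1$.
\end{proof}

\subsection{Invariants of $X$}

Let $\pi:X\to T/W=\operatorname{Spec}k[G]^G$ send $(x,y)$ to the image of $xy$. The fibers of $\pi$ are the sets $X_s$. The proof of the next proposition uses the filtration by the height of weights, as in \cite{Gr}.

\begin{proposition}\label{invariants} The map $\pi^*:k[G]^G\to k[X]^G$ is an isomorphism.
\end{proposition}

\begin{proof} Put $A=k[C_1]$, $A'=k[\bar C_2]$ and $R=(A\otimes A')^G$. For $\mu\in\Lambda$, let $|\mu|$ be the pairing of $\mu$ with the sum of the positive coroots. An element $f\in R$ is a sum of components $f_\mu\in A_\mu\otimes A'_{-\mu}$, where the subscripts denote $T$-weight spaces. Define
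\[
R_n:=\{f\in R:\ f_\mu=0\text{ whenever }|\mu|>n\}.
\]

We first bound $\dim R_n$ from above. Let $M\subset A$ and $M'\subset A'$ be the smallest subspaces with $f\in M\otimes M'$. They are finite dimensional $G$-modules, and $f$ identifies $M'$ with the dual of $M$. In particular, $f_\mu\neq0$ exactly when $\mu$ is a weight of $M$. This gives $R_{-1}=0$. If $f\in R_n$ and $|\mu|=n$, it also shows that $U$ fixes $M_\mu$ and $U^-$ fixes $M'_{-\mu}$. We obtain an injection
\[
R_n/R_{n-1}\hookrightarrow\bigoplus_{|\mu|=n}A_\mu^U\otimes(A'_{-\mu})^{U^-}.
\]
By Lemma \ref{spherical}, each tensor factor has dimension at most one. Suppose $A_\mu^U$ contains a non-zero function. Then $\mu$ is dominant, and the function does not vanish at $\theta$. Since $\theta$ is fixed by the $2$-torsion subgroup of $T$, the character $\mu$ is trivial on that subgroup, so $\mu\in2\Lambda^+$. Therefore
\begin{equation}\label{upper}
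\dim R_n\leq\#\{\lambda\in\Lambda^+:\ 2|\lambda|\leq n\}.
\end{equation}

The characters of the simple modules $L(\lambda)$ form a basis of $k[G]^G$ \cite[\S6]{St65}. Their images under $\pi^*$ are the functions
\[
f^\lambda(x,y):=\tr(xy\mid L(\lambda))=\sum_{a,b}(x\theta)_{ab}\,(\theta y)_{ba},
\]
where the matrix entries are taken in a basis of weight vectors, of weights $\nu_a$. For $t\in T$ we have $t^{-1}xt\theta=t^{-1}(x\theta)t^{-1}$, so the function $x\mapsto(x\theta)_{ab}$ has weight $-\nu_a-\nu_b$. As $|\nu_a|\geq-|\lambda|$, it follows that $f^\lambda\in R_{2|\lambda|}$.

Finally, $T\theta\subset C_1$ because $t\theta t^{-1}=t^2\theta$. With $y_0$ as in Lemma \ref{bigcell}, the function
\[
t\mapsto f^\lambda(t\theta,y_0)=\tr(t\cdot\theta y_0\mid L(\lambda))
\]
is a linear combination of the weights of $L(\lambda)$ in which $\lambda$ has a non-zero coefficient. Hence the $f^\lambda$ are linearly independent. By \eqref{upper}, those with $2|\lambda|\leq n$ form a basis of $R_n$, for every $n$.
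\end{proof}

\subsection{The fibers}

In this subsection $s$ is as in Theorem \ref{pairs} and $(x,y)$ is any point of $X_s$. The idea of excluding parabolic subgroups by means of the eigenvalue $-1$ appears, for $F_4$, in \cite[\S2]{GLY}.

\begin{lemma}\label{transfer} We have $y\in C_2$, and the operator $x+y$ on $\g$ maps $\fa^y$ isomorphically onto $\fa^x$ for every $\Gamma$-submodule $\fa\subset\g$.
\end{lemma}

\begin{proof} The operator $x+y=x(1+z)$ is invertible by the assumption on $s$. It sends $v\in\g^y$ to $xv+v\in\g^x$. Hence $\dim\g^y\leq36$, and the class of $y$ has dimension at least $42$. The classes in $\bar C_2\setminus C_2$ are smaller, so $y\in C_2$ and $(x+y)\g^y=\g^x$. The last assertion follows because $(x+y)\fa=\fa$.
\end{proof}

\begin{lemma}\label{notorus} No non-trivial torus of $G$ commutes with both $x$ and $y$.
\end{lemma}

\begin{proof} Suppose that a non-trivial cocharacter $\lambda$ commutes with $x$ and $y$. For a $\lambda$-stable subspace $\fa\subset\g$, let $q(\fa)\in\Z$ be the sum of the squares of the weights of $\lambda$ on $\fa$, counted with multiplicity. Then $q(\g)>0$, and $q(\g^x)=q(\g^y)$ by Lemma \ref{transfer}. We reach a contradiction by showing that
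\begin{equation}\label{ratios}
q(\g^x)=\tfrac{10}{24}\,q(\g),\qquad q(\g^y)=\tfrac{13}{24}\,q(\g).
\end{equation}
For the first equality we may conjugate the pair $(x,\lambda)$, and for the second the pair $(y,\lambda)$.

The non-zero weights of the torus $S:=T^\sigma$ on $\g$ are the $24$ long roots of $F_4$, with multiplicity one, and the $24$ short roots, with multiplicity two. Normalize the Euclidean norm so that their squared lengths are $2$ and $1$. Let $\Psi$ be a root system of rank $r$ whose roots all have squared length $l$ and whose irreducible components are isomorphic. For $\lambda$ in the span of $\Psi$ we have
\[
\sum_{\alpha\in\Psi}\langle\alpha,\lambda\rangle^2=\frac{l\cdot\#\Psi}{r}\,\|\lambda\|^2.
\]
So for a cocharacter $\lambda$ of $S$, the long roots contribute $12\|\lambda\|^2$ and the short roots $6\|\lambda\|^2$. This gives $q(\g)=24\|\lambda\|^2$ and $q(\f)=18\|\lambda\|^2$.

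We may take $x=\sigma\gamma^\vee(-1)$ and $\lambda$ in $S$, which is a maximal torus of the centralizer of $x$. The roots of $\g^x$, which is of type $C_4$, are the $24$ short roots and $8$ long roots forming a system $4A_1$. Hence $q(\g^x)=(6+4)\|\lambda\|^2$.

We may take $y=\sigma x_\gamma(1)$ and $\lambda$ in $(S\cap\ker\gamma)^\circ$, which is a maximal torus of the centralizer of $y$. The roots of $\f_0$ are $6$ long roots ($3A_1$) and $12$ short roots ($A_3$), so $q(\f_0)=(4+4)\|\lambda\|^2$. Since $q(\f_{\pm2})=0$ and $q(\f_1)=q(\f_{-1})$, we get $q(\f_1)=5\|\lambda\|^2$. Now \eqref{fixedy} gives $q(\g^y)=13\|\lambda\|^2$. This proves \eqref{ratios}.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem \ref{pairs}.}}

\begin{proof} By Proposition \ref{invariants}, $\pi$ is the quotient map of the affine variety $X$ by the reductive group $G$. So $X_s$ is non-empty and contains a unique closed orbit, which lies in the closure of every orbit in $X_s$ \cite[Chapter 1, \S2 and Appendix 1C]{MFK}. The stabilizer of a point of the closed orbit has reductive identity component \cite{Ri77}, so it is finite by Lemma \ref{notorus}. The closed orbit thus has dimension $78$, and no other orbit can contain it in its closure. Hence $X_s$ is a single orbit. The inclusion $X_s\subset C_1\times C_2$ and (ii) follow from Lemma \ref{transfer}.

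Suppose $\Gamma$ normalizes a proper parabolic subgroup $P$. We may assume $P\supset B$. Then $\sigma(P)$ is a standard parabolic subgroup conjugate to $P$, so $\sigma(P)=P$ and $x,y\in P\sigma$. Choose a $\sigma$-invariant cocharacter $\lambda$ of $T$ which defines $P$. The limit of $\lambda(t)(x,y)\lambda(t)^{-1}$ as $t\to0$ exists, lies in $X_s$, and is fixed by $\lambda$. This contradicts Lemma \ref{notorus} and proves (i).

We next show that $\g^\Gamma=0$, by Richardson's tangent space argument \cite{Ri67}. Since the Killing form is non-degenerate, $\g\cong\ad\g$ has a $\hat G$-stable complement in $\mathfrak{gl}(\g)$. Consider the image of $(x,y)$ in $\GL(\g)^2$, its $G$-orbit $O$, and its $\GL(\g)$-orbit $O'$. The orbit map onto $O'$ is separable, because centralizers in $\GL(\g)$ are smooth. After right translation, the tangent space of $O'$ is therefore
\[
\{(v-x\cdot v,\ v-y\cdot v):\ v\in\mathfrak{gl}(\g)\}.
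\]
The tangent space of $O$ lies in the intersection of this space with $\g\oplus\g$. Because of the complement, the intersection is obtained by letting $v$ run over $\g$, so it has dimension $78-\dim\g^\Gamma$. As $\dim O=78$, we conclude that $\g^\Gamma=0$.

Scott's inequality \cite[Theorem 1]{Sc} states that if a group is generated by elements $g_1,\dots,g_n$ with product $1$, and if neither the module $\fa$ nor its dual has a non-zero invariant vector, then $\sum_i\operatorname{codim}\fa^{g_i}\geq2\dim\fa$. We apply it to $(x,y,z^{-1})$ and use (ii) to obtain (iii).
\end{proof}

\section{Generation and rationality}

In this section $s\in T_\C$ is admissible, of order $m$ prime to $p$. Fix an isomorphism between the groups of $3m$th roots of unity in $\C$ and in $k$. It identifies the $3m$-torsion subgroups of $T_\C$ and $T$, compatibly with $W$ and with all weights. We use it to regard $s$ as an element of $T$. Theorem \ref{pairs} applies to $s$, and Definition \ref{adm}(iii) has two consequences:
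\begin{enumerate}
\item[(a)] $s$ is not $G$-conjugate to any element of $s^{-1}Z$, for otherwise $\chi(s)$ would be $\overline{\chi(s)}$ times a cube root of unity;
\item[(b)] the multiset of eigenvalues of $s$ on $V$ is not stable under multiplication by the cube roots of unity, for otherwise $\chi(s)=0$.
\end{enumerate}

Let $(x,y)\in X_s$ and write the Jordan decomposition of $y$ as $\tau\cdot\exp(e)$. Here $\tau$ is conjugate to $\sigma$, and $e$ is a root vector fixed by $\tau$. Both factors are powers of $y$, so they belong to $\Gamma$. For a $y$-stable subspace $\fa\subset\g$ we have $\fa^y=\fa^\tau\cap\ker(\ad e)$.

\subsection{The connected group attached to $\Gamma$}

The following is Nori's construction \cite{No}, applied to one class of elements of order $p$.

\begin{definition} Let $D$ be the $\Gamma$-orbit of $e$ in $\g$. Define $N$ to be the subgroup of $G$ generated by the elements $\exp(td)$ for all $t\in k$ and $d\in D$.
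\end{definition}

The group $N$ is closed, connected, and normalized by $\Gamma$. The goal of this subsection is the following theorem.

\begin{theorem}\label{envelope} We have $N=G$, and $D$ spans $\g$.
\end{theorem}

We use the classification of maximal subgroups in the form below.

\begin{theorem}[{\cite[Theorem 1]{LS}}]\label{LS} Let $M$ be a proper closed connected subgroup of $G$ which is maximal among the proper closed connected subgroups normalized by $N_{\hat G}(M)$. Then $M$ is parabolic, or reductive of maximal rank, or semisimple of type $A_2$, $G_2$, $A_2G_2$, $C_4$ or $F_4$. In the last two cases $M$ is the centralizer of an involution in $G\sigma$.
\end{theorem}

\begin{lemma}\label{minimal} Let $\h$ be the Lie algebra of a simple group over $k$ of type $A_2$, $G_2$, $B_3$, $B_4$ or $D_4$, and let $v\in\h$ be non-zero and nilpotent. Then $(\ad v)^2\neq0$. If $(\ad v)^2$ has rank one, then $\ker(\ad v)$ has dimension $4$, $8$, $13$, $24$, $18$ respectively.
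\end{lemma}

\begin{proof} The prime $p$ is good, so the nilpotent orbits and their closure relations are the same as in characteristic zero \cite{Sp}. The closure of every non-zero orbit contains the minimal orbit, which consists of the long root vectors. For these $(\ad v)^2$ has rank one and the kernel of $\ad v$ has the stated dimension. The closure of any other non-zero orbit contains a short root vector, or a sum $e_\alpha+e_\beta$ with $\alpha,\beta$ long and orthogonal, or (in type $A_2$) a regular nilpotent element. For each of these, $(\ad v)^2$ has rank at least two. The lemma follows by semicontinuity of the rank.
\end{proof}

\begin{lemma}\label{half} Let $H\neq1$ be a connected semisimple subgroup of $G$ normalized by $\Gamma$, all of whose simple factors have type $A_1$, $A_2$, $A_5$, $D_4$, $D_5$ or $G_2$. Put $\h=\Lie H$, and let $r\geq1$ be the number of orbits of $z$ on the nodes of the Dynkin diagram of $H$. Then
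\[
2\dim\h^y+r\leq\dim\h.
\]
\end{lemma}

\begin{proof} For these types the Killing form of $\h$ is non-degenerate when $p\geq5$, so $\h$ is self-dual. By Theorem \ref{pairs}(iii), it remains to see that $\dim\h^z\geq r$. The element $z$ normalizes a Borel subgroup $B_H$ of $H$ \cite[7.2]{St68}. Looking at the maximal torus quotient of $B_H$, we see that the map $b\mapsto bzb^{-1}z^{-1}$ from $B_H$ to itself has image of codimension at least $r$. Its non-empty fibers are cosets of the centralizer of $z$ in $B_H$, which therefore has dimension at least $r$.
\end{proof}

\begin{proposition}\label{maxrank} No proper connected reductive subgroup of maximal rank in $G$ contains $N$ and is normalized by $\Gamma$.
\end{proposition}

\begin{proof} Suppose $M$ is such a subgroup, and choose a $\tau$-stable maximal torus $T'$ of $M$ \cite[7.5]{St68}. In this proof roots are taken with respect to $T'$.

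We first describe the action of $\tau$. As $\tau$ is outer, it acts on the roots as $-w$, where $w$ is the product of the reflections in $j\leq4$ orthogonal roots. If $\tau\alpha=\alpha$, let $\epsilon_\alpha=\pm1$ be the eigenvalue of $\tau$ on the root space of $\alpha$. The difference of the dimensions of the two eigenspaces of $\tau$ on $\g$ is
\[
52-26=(2j-6)+\sum_{\tau\alpha=\alpha}\epsilon_\alpha.
\]
The fixed roots form a simply laced system of rank $j$, so there are at most $24$ of them. Hence $j=4$ and all $\epsilon_\alpha$ are $1$. In particular, $\tau$ acts on the root system as a conjugate of $\sigma$: the fixed roots form a system $D_4$, and the others are orthogonal to their images. No root is sent to its negative, so the root system of a $\tau$-stable simple factor $H$ of $M$ has a $\tau$-stable base, and $\tau$ exchanges no two adjacent nodes. This leaves two possibilities for $H$:
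\begin{enumerate}
\item[(1)] $H$ has type $A_1$, $A_2$, $A_3$ or $D_4$, and $\tau$ centralizes $H$;
\item[(2)] $H$ has type $A_3$, $A_5$, $D_4$ or $D_5$, and $(\Lie H)^\tau$ has type $C_2$, $C_3$, $B_3$, $B_4$ respectively.
\end{enumerate}

The nilpotent element $e\in\Lie M$ has a non-zero component in some root space of $M$, belonging to a simple factor $H$. Put $\h=\Lie H$. Then $(e,v)\neq0$ for some $v\in\h$, and \eqref{extremal} shows that $e\in\h$, since $\h$ is an ideal of $\Lie M$. This property determines $H$, so $H$ is $\tau$-stable. On the Lie algebras of the other simple factors $\ad e$ vanishes, and $y$ acts on their sum as $\tau$. We now exclude each type in turn, for all subgroups $M$ as in the statement.

\emph{$H$ has type $D_5$.} Then $\Gamma$ normalizes $H$, and $\dim\h^y=24$ by Lemma \ref{minimal} applied to $\h^\tau$. As $\dim\h=45$, this contradicts Lemma \ref{half}.

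\emph{$H$ has type $D_4$.} Again $\Gamma$ normalizes $H$, and $\dim\h^y$ is $18$ or $13$. As $\dim\h=28$, Lemma \ref{half} shows that $z$ has at most two orbits on the Dynkin diagram, so it induces a triality. The restriction of $V$ to $M$, which has type $D_4T_2$, is the sum of the three $8$-dimensional representations of $H$ and of three lines. The torus $T_2$ acts on the former by distinct characters $\eta_1,\eta_2,\eta_3$, and on the lines by $\eta_1^{-2},\eta_2^{-2},\eta_3^{-2}$. Hence $z$ permutes the six summands in two cycles of length three. Its eigenvalues on $V$ are then stable under the cube roots of unity, contrary to (b).

\emph{$H$ has type $A_2$.} Let $\fa$ be the sum of the $\Gamma$-conjugates of $\h$. We have $\dim\h^y=4$ by Lemma \ref{minimal}. The other summands of $\fa$ are either centralized by $\tau$ or exchanged by $\tau$ in pairs. So $2\dim\fa^y\geq\dim\fa$, contrary to Lemma \ref{half}.

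\emph{$M$ has type $A_5A_1$.} Then $\Gamma$ normalizes both factors. Let $\h'$ be the Lie algebra of the factor other than $H$. By (1) and (2), the fixed space of $y$ on $\h'$ has dimension $3$ out of $3$, or $21$ out of $35$. This contradicts Lemma \ref{half}.

It follows that $\Gamma$ centralizes no involution of $G$. Indeed, such an involution would fix every $d\in D$, because it commutes with $\exp(d)\in\Gamma$. Its centralizer would then be a subgroup $M$ as in the statement, of type $D_5T_1$ or $A_5A_1$. Note also that if $\beta_1,\dots,\beta_n$ are orthogonal roots and $1\leq n\leq3$, then
\begin{equation}\label{inv}
\beta_1^\vee(-1)\cdots\beta_n^\vee(-1)\neq1,
\end{equation}
because $\sum\beta_i^\vee$ has squared length $2n<8$ and so is not divisible by $2$ in the coroot lattice.

\emph{$H$ has type $A_3$ or $A_5$.} Then $H$ is the only factor of its type, since $E_6$ has no subsystem $2A_3$. The center of $H$ is cyclic and contains an involution of the form \eqref{inv}. So $\Gamma$ centralizes this involution, which is impossible.

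\emph{$H$ has type $A_1$.} Let $\pm\beta_1,\dots,\pm\beta_n$ be the roots of the $\Gamma$-conjugates of $H$. If $n\leq3$, then $\Gamma$ centralizes the involution \eqref{inv}. If $n=4$, then $M$ has type $A_1^4T_2$, and the centralizer of its connected center is a subgroup as in the statement, of type $D_4T_2$. Both cases have been excluded.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem \ref{envelope}.}}

\begin{proof} Suppose $N\neq G$. Let $M$ be maximal among the proper closed connected subgroups of $G$ which contain $N$ and are normalized by $\Gamma$. Theorem \ref{LS} applies to $M$. By Theorem \ref{pairs}(i) and Proposition \ref{maxrank}, $M$ is neither parabolic nor reductive of maximal rank.

If $M$ has type $F_4$ or $C_4$, then $z\in N_G(M)=MZ$. Every semisimple element of $M$ is conjugate to its inverse, because $-1$ lies in the Weyl group of $M$. This contradicts (a).

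Suppose $M$ has type $A_2$, $G_2$ or $A_2G_2$. By \eqref{extremal} and the first assertion of Lemma \ref{minimal}, $e$ lies in the Lie algebra $\h$ of one simple factor $H$, and $\Gamma$ normalizes $H$. If $\tau$ centralizes $H$, then $\h^y$ has dimension $4$ out of $8$, or $8$ out of $14$, contrary to Lemma \ref{half}. Otherwise $\h^\tau$ is $\mathfrak{so}_3$ or $\mathfrak{gl}_2$ in type $A_2$, and $\mathfrak{so}_4$ in type $G_2$. It contains the non-zero nilpotent element $e$, so $\dim\h^y$ is at most $2$, respectively $4$. On the other hand $x$ is an involution, so $\dim\h^x$ is at least $3$, respectively $6$. This contradicts Theorem \ref{pairs}(ii). Hence $N=G$.

The span of $D$ is stable under $\exp(d)\in\Gamma$ for each $d\in D$. It is then stable under $\ad d$, which is a polynomial in the operator $\exp(d)$, and so under all $\exp(td)$. Thus it is a non-zero $G$-submodule of $\g$, and it equals $\g$.
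\end{proof}

\subsection{The finite group}

Nori's theorem \cite[Theorem B]{No} recovers a finite group generated by elements of order $p$ from the associated connected group, provided that $p$ is large. For root elements there is a direct argument which needs no lower bound beyond $p\geq5$.

\begin{proposition}\label{finite} Let $F$ be $F_0$ or $\sigma F_0$, and let $\Delta$ be a subgroup of $G^F$. If the root vectors $d$ with $\exp(d)\in\Delta$ span $\g$, then $\Delta=G^F$.
\end{proposition}

\begin{proof} Let $\mathcal D$ be the set of these root vectors. It is stable under $\Delta$ and under $\F_p^*$, it lies in $\g^F$, and it spans $\g^F$ over $\F_p$. Choose $a,b\in\mathcal D$ with $(a,b)=1$. The pair $(a,b)$ is conjugate to $(e_\gamma,e_{-\gamma})$. It defines a homomorphism $\SL_2\to G$ over $\F_p$, which maps $\SL_2(\F_p)$ into $\Delta$, and an $F$-stable grading $\g=\g_{-2}\oplus\cdots\oplus\g_2$ with $\g_2=ka$. Put $h=[a,b]$, and let $\iota\in\Delta$ be the image of $-1\in\SL_2$.

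Let $Q$ be the unipotent radical of the parabolic subgroup which stabilizes $ka$. Its Lie algebra is $\g_1\oplus\g_2$. For $u\in Q$ define $\bar u\in\g_1$ by $u\cdot h\equiv h-\bar u\pmod{\g_2}$. Then $u\mapsto\bar u$ is a homomorphism with kernel $\exp(ka)$. Let $E\subset\g_1^F$ be the image of $Q\cap\Delta$; it is an $\F_p$-subspace. We claim that
\begin{equation}\label{claim}
[a,d_{-1}]\in E\qquad\text{for all }d\in\mathcal D,
\end{equation}
where $d_{-1}$ is the component of $d$ in $\g_{-1}$.

Suppose $(a,d)=0$, that is, $d_{-2}=0$. By \eqref{extremal}, the element $d':=\exp(d)\cdot a$ of $\mathcal D$ is equal to $a+[d,a]$. It lies in $\g_1\oplus\g_2$, and its component in $\g_1$ is $-[a,d_{-1}]$. So $\exp(d')$ is an element of $Q\cap\Delta$ with image $-[a,d_{-1}]$.

Suppose $(a,d)\neq0$. After scaling $d$, we have $(a,d)=1$. The lines spanned by root vectors not orthogonal to $a$ form the open Bruhat cell of the variety of such lines, which is the $Q$-orbit of $kb$. Since $Q$ fixes $a$, we get $d=u\cdot b$ for some $u\in Q$. Then $u\cdot h=[a,d]$, so $\bar u=-[a,d_{-1}]$. The involution attached to the pair $(a,d)$ is $u\iota u^{-1}$, and it belongs to $\Delta$. As $\iota$ acts on $\g_1$ by $-1$, the element $u\iota u^{-1}\iota$ of $Q\cap\Delta$ has image $2\bar u$. This proves \eqref{claim}.

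The map $\ad a:\g_{-1}^F\to\g_1^F$ is bijective, so \eqref{claim} gives $E=\g_1^F$. Since $\exp(\F_pa)\subset\Delta$, we obtain $Q^F\subset\Delta$. Exchanging $a$ and $b$, we obtain the same for the opposite unipotent radical. These two groups generate the subgroup of $G^F$ generated by all unipotent elements \cite[\S6]{BT}, which is $G^F$ because $G$ is simply connected \cite[12.4]{St68}.
\end{proof}

\subsection{Admissible elements}

\begin{proposition}\label{fields} For each $n\in\{1,2,6,7,11,15,19\}$ there is an admissible element $s$ with $K_s=\Q(\sqrt{-n})$. Its order can be taken to be $4,8,24,7,11,15,19$ respectively.
\end{proposition}

\begin{proof} None of these fields contains a primitive cube root of unity. So condition (iii) of Definition \ref{adm} holds as soon as $\chi(s)$ is an irrational element of the field. Condition (i) is automatic when the order $m$ is odd. Put $\zeta=e^{2\pi i/m}$.

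Embed $\SL_6=\SL(L)$ in $G_\C$ as the derived group of a Levi subgroup, in such a way that $\chi$ restricts to the character of $L\oplus L\oplus\bigwedge^2L^*$. The adjoint representation restricts to the sum of $\mathfrak{sl}_6$, two copies of $\bigwedge^3L$, and three trivial representations. Hence, for $s=\diag(\zeta^{a_1},\dots,\zeta^{a_6})$, the values of the roots are $1$, the $\zeta^{a_i-a_j}$, and the $\zeta^{a_i+a_j+a_l}$ with $i<j<l$. Moreover
\[
\chi(s)=2\sum_i\zeta^{a_i}+\sum_{i<j}\zeta^{-a_i-a_j}.
\]
We take the following exponents.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$m$ & $(a_1,\dots,a_6)$ & $J$ & $\chi(s)$\\ \hline
$4$ & $(1,1,1,1,2,2)$ & $\{1\}$ & $-9+16\sqrt{-1}$\\
$8$ & $(1,1,3,3,4,4)$ & $\{1,3\}$ & $-7+8\sqrt{-2}$\\
$24$ & $(1,5,7,11,8,16)$ & $\{1,5,7,11\}$ & $-4+3\sqrt{-6}$\\
$7$ & $(1,1,2,2,4,4)$ & $\{1,2,4\}$ & $(-9+7\sqrt{-7})/2$\\
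$11$ & $(0,1,3,4,5,9)$ & $\{1,3,4,5,9\}$ & $(-1+\sqrt{-11})/2$\\
$15$ & $(1,2,4,8,5,10)$ & $\{1,2,4,8\}$ & $(-5+3\sqrt{-15})/2$
\end{tabular}
\end{center}

In each row the sum of the exponents is divisible by $m$, multiplication by $J$ permutes the exponents modulo $m$, and $\pm J=(\Z/m\Z)^*$. This gives (ii). For (i) we must check, in the first three rows, that no difference of two exponents and no sum of three is congruent to $m/2$. For the differences this is visible. For $m=4$ the sums of three exponents are $3,4,5$, and for $m=8$ they lie between $5$ and $11$. For $m=24$, a sum congruent to $12$ would require two of $1,5,7,11$ to have sum $4$ or $20$ modulo $24$, and no two do.

For $m=19$ we use a homomorphism $\SL(L_1)\times\SL(L_2)\times\SL(L_3)\to G_\C$, with $\dim L_i=3$, onto a subgroup of maximal rank. We may arrange that $\chi$ restricts to the character of
\[
(L_1\otimes L_2^*)\oplus(L_2\otimes L_3^*)\oplus(L_3\otimes L_1^*).
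\]
The cyclic permutation of the three factors preserves this set of weights. It is thus an automorphism of the root system of order three, and so it lies in $W$. Let $g=\diag(\zeta,\zeta^7,\zeta^{11})$, and let $s$ be the image of $(g,g^4,g^{16})$. Since $g^{64}=g^7$ is a permutation of $g$, the element $s^4$ is $W$-conjugate to $s$. This gives (ii), because $4$ and $-1$ generate $(\Z/19\Z)^*$. The exponents of the $27$ eigenvalues of $s$ are the orbits of $1-4$, $1-9$ and $1-6$ under the group of squares modulo $19$. The first two numbers are squares and the third is not. Hence $\chi(s)=2\eta+\bar\eta=(-3+\sqrt{-19})/2$, where $\eta=(-1+\sqrt{-19})/2$.
\end{proof}

\subsection{Proofs of Theorem A and Corollary B}

We use the rigidity criterion of Belyi, Fried, Matzat and Thompson.

\begin{theorem}[{\cite[Theorem 8.1.1]{Se}}]\label{criterion} Let $\Omega$ be a finite group with trivial center and with a rationally rigid triple $(\mathcal C_1,\mathcal C_2,\mathcal C_3)$. Then there is a regular Galois extension of $\Q(t)$ with group $\Omega$ which is unramified outside $t=0,\infty,1$, and whose inertia groups at these points are generated by elements of $\mathcal C_1,\mathcal C_2,\mathcal C_3$ respectively.
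\end{theorem}

\noindent\textit{\textbf{Proof of Theorem A.}}

\begin{proof} Extend $F$ to $\hat G$ by $F(\sigma)=\sigma$, and put $\Omega:=\hat G^F=G^F\rtimes\langle\sigma\rangle$. For $t\in T$ we have $F_0(t)=t^p$, and $\sigma(t)$ is conjugate to $t^{-1}$. So the choice of $F$ ensures that $F(s)$ is conjugate to $s$. The classes $C_1$ and $C_2$ are stable under $F$ and $\sigma$. Hence $F$ preserves $X_s$, and $\sigma$ exchanges $X_s$ and $X_{s^{-1}}$.

Let $(x,y)\in X_s$. An element of $\hat G$ which centralizes $\Gamma$ fixes $D$ pointwise. By Theorem \ref{envelope} it acts trivially on $\g$, so it lies in $Z$. Since $x$ inverts $Z$, the centralizer of $\Gamma$ in $\hat G$ is trivial. By Theorem \ref{pairs}, $G$ acts simply transitively on $X_s$, and the Lang--Steinberg theorem shows that $X_s^F$ is non-empty and is a single $G^F$-orbit. Consequently
\[
\Sigma:=X_s^F\cup X_{s^{-1}}^F
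\]
is a single $\Omega$-orbit. Fix $(x,y)\in X_s^F$. By Theorem \ref{envelope} and Proposition \ref{finite}, we have $\Gamma\cap G=G^F$. Therefore $\Gamma=\Omega$, and $\Omega$ has trivial center.

Let $\mathcal C_1,\mathcal C_2,\mathcal C_3$ be the classes of $x,y,z^{-1}$ in $\Omega$. Only the third lies in $G^F$. Let $a$ be prime to $|\Omega|$, and hence to $2pm$. Then $x^a=x$ and $y^a=\tau\exp(ae)\in C_2$, and the semisimple part of $z^a$ is conjugate to $s^{\pm1}$. So every solution of
\begin{equation}\label{triple}
g_1g_2g_3=1,\qquad g_i\in\mathcal C_i^a,
\end{equation}
has $(g_1,g_2)\in\Sigma$, and is $\Omega$-conjugate to $(x,y,z^{-1})$. For $a=1$ this is rigidity. By Frobenius' formula, the number of solutions of \eqref{triple} is
\[
\frac{|\mathcal C_1||\mathcal C_2||\mathcal C_3|}{|\Omega|}\sum_{\psi\in\operatorname{Irr}(\Omega)}\frac{\psi(x^a)\psi(y^a)\psi(z^{-a})}{\psi(1)}.
\]
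As $a$ varies, these rational numbers are Galois conjugate, so they are equal. Thus \eqref{triple} has a solution for every $a$. This solution is conjugate to $(x,y,z^{-1})$, which gives $\mathcal C_i^a=\mathcal C_i$. This proves (i).

Let $L/\Q(t)$ be the extension provided by Theorem \ref{criterion}. The fixed field of $G^F$ is a quadratic extension of $\Q(t)$ ramified exactly at $0$ and $\infty$. It is therefore $\Q(\sqrt{ct})$ for some $c\in\Q^*$, which is again a rational function field. So $G^F$ is regular over $\Q$, and so is each of its quotients. This proves (ii).
\end{proof}

\noindent\textit{\textbf{Proof of Corollary B.}}

\begin{proof} We apply Theorem A to the elements of Proposition \ref{fields}. The field $\Q(\sqrt{-1})$ gives the split group for $p\equiv1\pmod4$ and the twisted group for $p\equiv3\pmod4$. This proves (ii), and one of the two assertions of (i).

Under the hypothesis of (i), one of the numbers $n=2,6,7,11,15,19$ is a non-residue modulo $p$. Indeed, if $2$ and $6$ are residues, then so is $3$, and then $5$ is a non-residue exactly when $15$ is. For this $n$, the prime $p$ does not divide the order of the corresponding admissible element, and $p$ splits in exactly one of $\Q(\sqrt{-1})$ and $\Q(\sqrt{-n})$. So the second field gives the other group.

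For each of the two groups, the primes not covered have a prescribed Frobenius element in the field $\Q(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5,\sqrt7,\sqrt{11},\sqrt{19})$, which has degree $128$. They have density $1/128$ by Dirichlet's theorem.
\end{proof}

\end{document}
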